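\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\calP}{\mathcal{P}}

\title{Near-Parametric Rates for Greedy Regression Trees\\ with Correlated Features in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean squared error of regression trees grown with the CART criterion on $d$ binary features, of which $r$ are relevant. Under the approximate diminishing returns condition of Syrgkanis and Zampetakis, with constant $C$, the known rates for correlated features are $n^{-\Theta(1/(Cr))}$. We prove that under the same condition, for fixed $C,r$ and every feature distribution, CART with the minimum impurity decrease stopping rule has error $\mathrm{polylog}(n)\log(d)/n$. No lower bound on signal strength or on cell probabilities is needed. Logarithmic factors are unavoidable: there are instances on which every stopping or pruning rule has error $\Omega((\log n)^{\lfloor r/2\rfloor}/n)$. The stopping rule matters too, since trees grown breadth first can have error $\Omega(n^{-3/r})$ at every size. For independent features we obtain rates of order $1/n$ with explicit dependence on $C$ and $r$.
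\end{abstract}

\section{Introduction}

A CART tree \cite{BFOS} splits each cell on the feature that most reduces the empirical variance of the response. Syrgkanis and Zampetakis \cite{SZ} showed that this greedy rule adapts to sparsity when the features are binary. Suppose that $r$ of the $d$ features are relevant, and that further splitting can increase the gain of a feature by a factor of at most $C$. Their main theorems bound the mean squared error (MSE) by about $(\log d/n)^{1/(Cr+3)}$ for Breiman's splits, and by about $(\log d/n)^{1/(Cr+2)}$ for a variant that uses one feature per level. Independent features improve the rates to $n^{-1/3}$ or $n^{-1/2}$. They reach $1/n$ only when every relevant feature beats every irrelevant one by a fixed margin.

In this work we show that the rate $1/n$ holds, up to logarithmic factors, with neither independence nor a margin. We distinguish two regimes.

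When the features are arbitrarily correlated, Breiman's algorithm with the minimum impurity decrease stopping rule achieves
\[
\mse\le\kappa(C,r)\,(\log n)^{b(r)}\,\frac{\log(3d/\delta)}{n}
\]
with probability $1-\delta$ (Theorem~\ref{thm:main}). The algorithm does not need to know $C$ or $r$. One might hope to remove the power of $\log n$, but Theorem~\ref{thm:lower} shows that $b(r)\ge\lfloor r/2\rfloor$ for every stopping or pruning rule. The same theorem shows that, for the breadth-first stopping rule of \cite{SZ}, an exponent of order $1/r$ is the truth. So our change of stopping rule is necessary.

When the features are independent, the two algorithms of \cite{SZ} need no change. With $r$ levels, the MSE is $O(C(2^r+r\log d)/n)$ for level splits and $O(C2^r(r+\log d)/n)$ for Breiman's splits (Theorems~\ref{thm:level} and~\ref{thm:indep}).

Our bound for correlated features is meant for fixed $C$ and $r$. The constant $\kappa$ is very large, and we prove only $b(r)=2^{O(r)}$, so the best power of the logarithm remains open. We do not treat forests, or level splits with correlated features.

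The heart of the proof is a deterministic bound on the size of a greedy tree. With correlated features, CART may prefer irrelevant proxies to relevant features at every node, so we cannot argue that it finds the relevant set. We show instead that proxies cannot make the tree branch much. Along every path the conditional variance must keep falling. Since the target takes finitely many values, all but boundedly many splits on the path then cut off a rare event. We bound how often a path can enter these rare events.

Consistency of greedy trees for additive models was established in \cite{SBV,KT}. Polynomial rates follow from the sufficient impurity decrease (SID) condition of Chi, Vossler, Fan and Lv \cite{CVFL}, which asks that some split remove a fraction $\lambda$ of the variance in every cell. The sharpest general bound of this kind that we know is due to Mazumder and Wang \cite{MW}. It is stated for continuous features and is $\tilde O(n^{-\phi})$ with $\phi=-\log_2(1-\lambda)/(1-\log_2(1-\lambda))$. Diminishing returns is stronger than SID and implies it with $\lambda=1/(Cr)$, so that analysis again gives an exponent of order $1/(Cr)$.

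Closest to our work are two papers on the minimum impurity decrease rule. Tan, Klusowski and Balasubramanian \cite{TKB} obtain rates of order $2^r/n$ for generic merged-staircase functions of \emph{uniform} binary features, where irrelevant features have zero gain. Theorem~\ref{thm:indep} is close in spirit to their result. Xu, Cai and Tan \cite{XCT} prove locally adaptive pointwise rates for continuous features, under SID and further structural assumptions. The idea of stopping at the noise level, and of controlling the square root of the impurity decrease, appears in these works; see also \cite{MW}. Our new contribution is the bound on the size of the tree and the lower bounds. Diminishing returns is an approximate form of adaptive submodularity \cite{GK}. The conditioning argument in Lemma~\ref{lem:linger} resembles correlation rounding \cite{BRS}, and our hard instances adapt the classical bad example for greedy set cover \cite{Joh}.

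\section{Model and Preliminaries}

We use the model of \cite{SZ}. We observe $n\ge3$ independent copies of $(x,y)$. Here $x\in\{0,1\}^d$ has an arbitrary distribution and $y=m(x)+\varepsilon$. Both $m$ and $\varepsilon$ take values in $[-1/2,1/2]$, and $\varepsilon$ has mean zero and is independent of $x$. Throughout, $m$ is \emph{$r$-sparse}: it depends only on the coordinates in a set $R$ of size $r\ge1$, which we call \emph{relevant}. For an estimate $m_n$ we write $\mse(m_n)=\E_x[(m_n(x)-m(x))^2]$.

\begin{definition}[\textsc{Cells and Gains}]
A \emph{cell} is a subcube of $\{0,1\}^d$. Its \emph{halves} along coordinate $i$ are $A^i_t=A\cap\{x_i=t\}$ for $t=0,1$. Write $p(A)$ for the mass of $A$, and $\mu(A)$ and $v(A)$ for the conditional mean and variance of $m$ on $A$. The \emph{gain} of $i$ on $A$ is
\[
g(A,i)=\P(A^i_0\mid A)\,\P(A^i_1\mid A)\,\big(\mu(A^i_1)-\mu(A^i_0)\big)^2 .
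\]
The unnormalized versions are $W(A)=p(A)v(A)$ and $G(A,i)=p(A)g(A,i)$. All these quantities are zero on cells of mass zero.
\end{definition}

The law of total variance gives $W(A)=G(A,i)+W(A^i_0)+W(A^i_1)$. Let $\hat p(A)$ be the fraction of samples in $A$ and $\hat\mu(A)$ their mean response. The \emph{impurity decrease} $\hat G(A,i)$ is $G(A,i)$ with $\hat p,\hat\mu$ in place of $p,\mu$. It is zero if one half contains no sample.

A tree predicts $\hat\mu(A)$ on each leaf $A$ that contains a sample, and any value in $[-1,1]$ on the other leaves. If its leaves form the partition $\calP$, then
\begin{equation}\label{eq:bv}
\mse(m_n)=\sum_{A\in\calP}W(A)+\sum_{A\in\calP}p(A)\big(m_n(A)-\mu(A)\big)^2 .
\end{equation}
We call the first sum the \emph{bias}. It can only decrease when $\calP$ is refined.

\section{Fast Rates of the Level-Splits Algorithm for Sparse Functions}

For $S\subseteq[d]$, let $\calP_S$ be the partition by the value of $x_S$. Put $\Delta(S,i)=\sum_{A\in\calP_S}G(A,i)$, and define $\hat\Delta$ from $\hat G$ in the same way. The level-splits algorithm \cite[Algorithm 1]{SZ} starts from $S=\emptyset$ and, at each level, adds a coordinate that maximizes $\hat\Delta(S,i)$.

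\begin{assumption}[\textsc{Approximate Submodularity} {\cite[Assumption 3.1]{SZ}}]\label{as:sub}
For some $C\ge1$, we have $\Delta(T,i)\le C\Delta(S,i)$ for all $S\subseteq T\subseteq[d]$ and all $i\in[d]$.
\end{assumption}

\begin{theorem}\label{thm:level}
Suppose that the features are independent and that Assumption~\ref{as:sub} holds. There is a universal constant $c$ such that, with probability at least $1-\delta$, the level-splits tree with $r$ levels satisfies
\[
\mse(m_n)\le c\,C\,\frac{2^r+r\log(2d/\delta)}{n}.
\]
\end{theorem}

Under the same hypotheses, \cite[Theorem 3.3]{SZ} gives $\tilde O(C\sqrt{2^r\log(d/\delta)/n})$. The two terms of our bound correspond to the $2^r$ values of $m$ and to the cost of locating $R$. The proof is in Appendix~\ref{app:level}.

\section{Fast Rates of Breiman's Algorithm for Sparse Functions}

Breiman's algorithm splits each node $A$ on a coordinate that maximizes $\hat G(A,i)$, with ties broken arbitrarily. The \emph{breadth-first} version \cite[Algorithm 3]{SZ} splits the nodes that hold at least two samples, level by level, until a budget of nodes is used up. The version \emph{with threshold $\theta$} makes $A$ a leaf exactly when $\max_i\hat G(A,i)<\theta$. This is the minimum impurity decrease rule.

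\begin{assumption}[\textsc{Approximate Diminishing Returns}]\label{as:dr}
For some $C\ge1$, we have $g(B',i)\le C\,g(B,i)$ for all cells $B'\subseteq B$ and all $i\in[d]$.
\end{assumption}

This is the case $T=\emptyset$ of \cite[Assumption 4.1]{SZ}. Averaging over subcells shows that the two are equivalent. Our main result uses no other hypothesis.

\begin{theorem}\label{thm:main}
There are constants $b=b(r)=2^{O(r)}$ and $\kappa=\kappa(C,r)$ such that the following holds under Assumption~\ref{as:dr}. Run Breiman's algorithm with threshold $\theta=(\log n)^2\log(3d/\delta)/n$. With probability at least $1-\delta$, the tree has at most $\kappa(\log n)^b$ leaves and
\[
\mse(m_n)\le\kappa\,(\log n)^{b}\,\frac{\log(3d/\delta)}{n}.
\]
\end{theorem}

\begin{theorem}\label{thm:indep}
Suppose that the features are independent and that Assumption~\ref{as:dr} holds. There is a universal constant $c$ such that, with probability at least $1-\delta$, the breadth-first tree with $r$ full levels satisfies
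\[
\mse(m_n)\le c\,C\,\frac{2^r\,(r+\log(2d/\delta))}{n}.
\]
\end{theorem}

Theorem~\ref{thm:main} improves the rate $n^{-1/(Cr+3)}$ in part 1 of \cite[Theorem 4.4]{SZ}. Theorem~\ref{thm:indep} improves the rates $n^{-1/3}$ and $n^{-1/2}$ in parts 2 and 3. Both are proved in Appendix~\ref{app:breiman}. The main work is the population statement below.

\subsection{Breiman's Algorithm in the Population Model}

\begin{definition}[\textsc{Greedy Tree}]
Let $0<\tau\le1/4$. A tree is \emph{$\tau$-greedy} if every internal node $A$, with split coordinate $z$, satisfies
\begin{equation}\label{eq:greedy}
G(A,z)\ge\tau\qquad\text{and}\qquad\sqrt{G(A,z)}\ge\max_i\sqrt{G(A,i)}-\sqrt\tau .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:size}
Under Assumption~\ref{as:dr}, a $\tau$-greedy tree has at most $\kappa'(\log(1/\tau))^{b'}$ leaves, where $\kappa'$ depends only on $C,r$ and $b'=2^{O(r)}$ depends only on $r$.
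\end{theorem}

For the rest of this section we fix a $\tau$-greedy tree and put $K=Cr$. A \emph{path} runs from the root to a leaf unless stated otherwise. Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $C$ and $r$. Cells that we condition on have positive mass.

\begin{lemma}\label{lem:basic}
For cells $B'\subseteq B$,
\begin{equation}\label{eq:var}
v(B')\le C\sum_{i\in R}g(B,i)\le K\max_{i\in R}g(B,i)\le Kv(B).
\end{equation}
An internal node $A$ with split coordinate $z$ has $g(A,z)\ge v(A)/(4K)$. The value of $W$ at each of its children is at most $(1-\frac1{4K})W(A)$. The tree has depth at most $4K\log(1/\tau)$.
\end{lemma}

\begin{proof}
Split $B'$ on the relevant coordinates one after another. This writes $v(B')$ as a sum over $i\in R$ of averages of gains of $i$ on subcells of $B$, which gives \eqref{eq:var}. By \eqref{eq:greedy}, $G(A,z)\ge\frac14\max_iG(A,i)\ge W(A)/(4K)$. Finally, an internal node at depth $k$ has $\tau\le W(A)\le\frac14e^{-k/(4K)}$.
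\end{proof}

\subsubsection{The Variance Decreases Along Every Path}

Lemma~\ref{lem:basic} shows that $v$ decreases on average over the two children. The next lemma concerns a single path. It applies Assumption~\ref{as:dr} to the split coordinates, which may be irrelevant.

\begin{lemma}\label{lem:linger}
For $\Lambda\ge1$ and $s>0$, the number of internal nodes $A$ on a path with $s/\Lambda\le v(A)\le\Lambda s$ is bounded by a function of $C,r,\Lambda$.
\end{lemma}

\begin{proof}
Let $A_1\supset\dots\supset A_k$ be these nodes and $z_1,\dots,z_k$ their split coordinates. Let $E_j$ be the event that $x_{z_j}$ has the value that the path follows. For $I\subseteq[k]$ put $B_I=A_1\cap\bigcap_{i\in I}E_i$. If $j$ exceeds every element of $I$, then $A_j\subseteq B_I\subseteq A_1$. Hence
\begin{equation}\label{eq:linger}
\frac{s}{4CK\Lambda}\le g(B_I,z_j)\le v(B_I)\le K\Lambda s .
\end{equation}
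So, given $B_I$, the squared correlation of $1_{E_j}$ with $m$ is at least $c=1/(4CK^2\Lambda^2)$.

We maintain sets $I,J$ such that every element of $J$ exceeds every element of $I$. Initially $I=\emptyset$ and $J=[k]$. Call $i,j\in J$ \emph{linked} if $1_{E_i}$ and $1_{E_j}$ have correlation at least $c/2$ given $B_I$.

Let $u=\lceil2/c\rceil$. Among any $2u$ indices of $J$, two are linked. Indeed, $u$ of the standardized indicators have correlations with $m$ of the same sign, so their sum has variance at least $u^2c$. If no two were linked, this variance would be less than $u+u^2c/2\le u^2c$.

Now repeatedly delete the smallest remaining index of $J$ together with all indices linked to it. Fewer than $2u$ deletions exhaust $J$. So some $i\in J$ is linked to a set $J'$ of at least $|J|/(2u)-1$ larger indices.

Write $p_j=\P(E_j\mid B_I)$ and $q_j=1-p_j$. For $j\in J'$, the covariance $\sigma$ of $1_{E_i}$ and $1_{E_j}$ satisfies $\frac c2\sqrt{p_iq_ip_jq_j}\le\sigma\le q_ip_j$. It follows that $\sigma\ge\frac{c^2}4p_iq_j$, and therefore
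\[
\P(E_j^c\mid B_I\cap E_i)=q_j-\sigma/p_i\le(1-c^2/4)\,q_j .
\]
Replace $(I,J)$ by $(I\cup\{i\},J')$ and repeat.

After a bounded number of repetitions, $q_j\le c/2$ for all $j\in J$. From then on, each repetition multiplies $v(B_I)$ by at most $(1-c)/(1-c/2)$, because $p_i\,v(B_I\cap E_i)\le v(B_I)-g(B_I,z_i)$. By \eqref{eq:linger}, this can happen only boundedly often while $J$ is nonempty. So $J$ becomes empty after a bounded number of repetitions, which bounds $k$.
\end{proof}

\subsubsection{Nodes Away From the Scales of the Target}

Let $\Gamma$ be the set of nonzero squared differences between values of $m$, so that $|\Gamma|\le4^r$. For an internal node $A$ define
\begin{equation}\label{eq:eta}
\eta(A)=\max\Big\{\frac{\tau}{W(A)},\ \max_{\gamma\in\Gamma}\min\Big(\frac{v(A)}{\gamma},\frac{\gamma}{v(A)}\Big)\Big\}\in[\tau,1].
\end{equation}
We call $A$ \emph{regular} if $\eta(A)\le\eta_0$, and \emph{critical} otherwise. The constant $\eta_0=\eta_0(C,r)\le1/e$ is chosen small enough for the finitely many comparisons below, in each of which a positive power of $\eta$ must beat a constant.

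Until the end of Lemma~\ref{lem:noreturn} we fix a regular node $A$ and write $v=v(A)$ and $\eta=\eta(A)$. Two values of $m$ differ either by at most $\sqrt{\eta v}$ or by at least $\sqrt{v/\eta}$. They therefore fall into well separated classes. Let $\omega=\omega(A)\le\sqrt{\eta v}$ be the largest difference within a class. Choose one value from each class as its representative.

\begin{definition}[\textsc{Labels, Impact and Flips}]
The \emph{label} $\ell(B)$ of a cell $B\subseteq A$ is the representative closest to $\mu(B)$. For cells $U\subseteq B\subseteq A$, the \emph{impact} of $U$ in $B$ is
\[
I(U\mid B)=\P(U\mid B)\,\big(\ell(U)-\ell(B)\big)^2,
\]
taken to be zero if $U$ has mass zero. A coordinate \emph{flips} $B$ if one of the two halves of $B$ along it has positive mass and a label other than $\ell(B)$. We call this the \emph{rare half}.
\end{definition}

\begin{lemma}\label{lem:labels}
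Let $U,U'\subseteq B\subseteq A$ be cells.
\begin{enumerate}
\item[(a)] $I(U\mid B)\le2v(B)\lesssim v$. In particular, if $\ell(U)\ne\ell(B)$ then $\P(U\mid B)\lesssim\eta$.
\item[(b)] If $i$ flips $B$ with rare half $U$, then $g(B,i)=(1+O(\eta))\,I(U\mid B)$. If $i$ does not flip $B$, then $g(B,i)\lesssim\eta v$.
\item[(c)] If no relevant coordinate flips $B$, then $v(B)\lesssim\omega^2$.
\item[(d)] $\P(U\mid U')\,I(U'\mid B)\lesssim\big(\P(U'\mid U)+\P(U\mid B)+\eta\big)\,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the value of $m$ at a most likely value of $x_R$ in $B$. Then $2^{-r}(a-\mu(B))^2\le v(B)$, so $\E[(m-a)^2\mid B]\le(1+2^r)v(B)$. Pointwise, $|m-a|\le\omega+(m-a)^2\sqrt{\eta/v}$. Since $v(B)\le Kv$, every cell $B\subseteq A$ satisfies
\begin{equation}\label{eq:label}
|\mu(B)-\ell(B)|\lesssim\omega+v(B)\sqrt{\eta/v}\lesssim\sqrt{\eta v}.
\end{equation}
Distinct labels differ by at least $\sqrt{v/\eta}$. So if $\ell(U)\ne\ell(B)$, then
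\[
(\mu(U)-\mu(B))^2=(1+O(\eta))\,(\ell(U)-\ell(B))^2 .
\]
Part (a) follows from $\P(U\mid B)(\mu(U)-\mu(B))^2\le v(B)$. The first claim of (b) follows from the identity $g(B,i)=\frac{\P(U\mid B)}{1-\P(U\mid B)}(\mu(U)-\mu(B))^2$.

If $i$ does not flip $B$, apply \eqref{eq:label} to both halves, whose variances are at most $Kv(B)$. This gives $g(B,i)\lesssim\omega^2+\eta v(B)$, which completes (b). Under the hypothesis of (c), \eqref{eq:var} then gives $v(B)\lesssim\omega^2+\eta v(B)$, and (c) follows.

For (d), let $V=U\cap U'$. If $V$ has mass zero or $\ell(V)\ne\ell(U')$, then $\P(U\mid U')\lesssim\eta$ and (a) finishes the proof. Otherwise the left side equals $I(V\mid B)$. Writing $\ell(V)-\ell(B)=(\ell(V)-\ell(U))+(\ell(U)-\ell(B))$ gives
\[
I(V\mid B)\le2\,\P(U\mid B)\,I(V\mid U)+2\,\P(U'\mid U)\,I(U\mid B).
\]
Both impacts on the right are $O(v)$ by (a).
\end{proof}

The \emph{minor} child of a node is the one of smaller mass, with ties broken arbitrarily. The other child is \emph{major}. A path takes a minor or a major \emph{step} accordingly.

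Let $A^-$ and $A^+$ be the minor and major children of $A$. By Lemmas~\ref{lem:basic} and~\ref{lem:labels}(b), the split coordinate flips $A$, its rare half is $A^-$, and $I(A^-\mid A)\ge v/(5K)$. Let $w$ be a most likely value of $x_R$ in $A^-$, and put $Z=A^-\cap\{x_R=w\}$. Since $\P(Z\mid A^-)\ge2^{-r}$, we have $\ell(Z)=\ell(A^-)$ and
\[
I(Z\mid A)\ge c_1v,\qquad\text{where }c_1=2^{-r}/(5K).
\]

Put $c_0=c_1/(2C)$ and $\alpha=1/(4r+4)$. A relevant coordinate $j$ is \emph{active} at $A$ if $g(A,j)\ge c_0v$. Active coordinates flip $A$. Let $D=D(A)$ be the set of active $j$ whose rare half is $A\cap\{x_j=w_j\}$. A descendant $B$ of $A$ \emph{settles} $A$ if $g(B,j)\le\eta^\alpha v$ for some $j$ that is active at $A$.

\begin{lemma}\label{lem:split}
The following statements hold.
\begin{enumerate}
\item[(a)] For every $J\subseteq R\setminus D$ we have $v(A\cap\{x_J=w_J\})\ge c_1v/2$. In particular, $D\neq\emptyset$.
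\item[(b)] If $j\in D$ and $\P(x_j\ne w_j\mid A^-)\le\sqrt\eta$, then $g(A^+,j)\lesssim\sqrt\eta\,v$.
\item[(c)] If $A^+$ does not settle $A$, then some cell $Q$ that fixes only relevant coordinates satisfies $v(A\cap Q)\ge c_1v/2$ and $v(A^-\cap Q)\lesssim\omega^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Starting from $A$, impose the conditions $x_j=w_j$ for $j\in J$. All the cells obtained contain $Z$. Impose the conditions on active coordinates first. Together they remove an $O(\eta)$ fraction of the mass, so the label remains $\ell(A)$. Then impose the others one at a time.

Suppose that the label first changes when an inactive coordinate $j$ takes us from $B$ to $B'$. Then $I(Z\mid B)\ge I(Z\mid A)\ge c_1v$. Lemma~\ref{lem:labels}(d) with $U=B'$ and $U'=Z$ gives $\P(Z\mid B')\gtrsim1$, so $\ell(B')=\ell(Z)$. Hence $I(B'\mid B)\ge c_1v$ and $g(B,j)\ge(1-O(\eta))c_1v$. This contradicts $g(B,j)\le Cg(A,j)<c_1v/2$.

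So the final cell $B$ has label $\ell(A)$, and $v(B)\ge I(Z\mid B)/2\ge c_1v/2$. If $D$ were empty we could take $J=R$, for which the variance is zero.

(b) Let $F=A\cap\{x_j=w_j\}$ be the rare half of $j$. Lemma~\ref{lem:labels}(d) with $U=F$ and $U'=Z$ gives $\P(Z\mid F)\gtrsim1$, so $\ell(F)=\ell(A^-)$. Let $z$ be the split coordinate. By \eqref{eq:greedy} and $\tau\le\eta W(A)$, we have $g(A,j)\le(1+O(\sqrt\eta))\,g(A,z)$. The two rare halves have the same label, so Lemma~\ref{lem:labels}(b) gives
\[
p(F)\le(1+O(\sqrt\eta))\,p(A^-).
\]
By hypothesis $p(F\cap A^-)\ge(1-\sqrt\eta)\,p(A^-)$. Thus $\P(A^+\mid F)\lesssim\sqrt\eta$.

Lemma~\ref{lem:labels}(d) with $U=F$ and $U'=F\cap A^+$ now gives $I(F\cap A^+\mid A)\lesssim\sqrt\eta\,v$. Since $\ell(A^+)=\ell(A)$ and $\P(A^+\mid A)\ge1/2$, the same bound holds for $I(F\cap A^+\mid A^+)$. The half $A^+\setminus F$ has most of the mass of $A^+$, so it is not rare. Lemma~\ref{lem:labels}(b) gives the claim.

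(c) Start from $A^-$. While some relevant coordinate flips the current cell, discard its rare half. This stops after at most $r$ steps and removes an $O(\eta)$ fraction of $A^-$, so $Z$ survives. The result is $A^-\cap Q$ with $Q=\{x_J=w_J\}$ for some $J\subseteq R$. Its variance is $O(\omega^2)$ by Lemma~\ref{lem:labels}(c). If $J$ met $D$, then (b) would show that $A^+$ settles $A$. So (a) applies to $J$.
\end{proof}

Suppose that a path steps from $A$ to $A^-$. The next lemma says that each coordinate in $D$ changes its majority value at this step, and cannot soon change back unless $A$ is settled.

\begin{lemma}\label{lem:noreturn}
Let $A^*$ be $A^-$ or a descendant of $A^-$. Suppose that $A^*$ does not settle $A$, and that the path from $A^-$ to $A^*$ has at most $r$ minor steps. Then for every $j\in D$ and every node $B$ on this path, including its ends, $\P(x_j=w_j\mid B)>1/2$.
\end{lemma}

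\begin{proof}
Put $\rho=\eta^\alpha$, so that $\rho^{r+1}=\eta^{1/4}$ and $\rho\ge\eta^{1/8}$. Let $X=\{x_j=w_j\}$. Write $A^-=A\cap E$, where $E$ fixes the split coordinate of $A$. We begin with three consequences of Assumption~\ref{as:dr}.
\begin{enumerate}
\item[(i)] Every cell $S$ with $A^*\subseteq S\subseteq A$ has $v(S)\ge g(S,j)\gtrsim\rho v$. So $j$ flips $S$, and its rare half has impact $\gtrsim\rho v$.
\item[(ii)] Let $B\ne A^*$ be a node on the path. By (i) and Lemma~\ref{lem:basic}, its split coordinate has gain $\gtrsim\rho v$ on $B$. So that coordinate flips every cell $S$ with $B\subseteq S\subseteq A$, and its rare half has impact $\gtrsim\rho v$.
\item[(iii)] Every cell $S\subseteq A^+$ has $g(S,j)\lesssim\sqrt\eta\,v$. Indeed, $j$ flips $A^-$ and $\P(X\mid A^-)\ge2^{-r}$. Hence $\P(X^c\mid A^-)\lesssim\eta$, and Lemma~\ref{lem:split}(b) applies.
\end{enumerate}
Let $H_1,\dots,H_t$, with $t\le r$, be the one-coordinate conditions imposed at the minor steps after $A^-$. For $0\le u\le t$ put
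\[
S_u=A\cap H_1\cap\dots\cap H_u,\qquad T_u=S_u\cap E .
\]
Let $\mathcal N_u$ be the set of nodes on the path that come after exactly $u$ of these steps. They are all contained in $T_u$.

\medskip\noindent\emph{Step 1: each $B\in\mathcal N_u$ has $\P(B\mid T_u)\gtrsim\rho^u$, and $\P(H_{u+1}\mid T_u)\lesssim\eta$ if $u<t$.}

By (ii), a major step keeps a $1-O(\eta)$ fraction of the mass. By Lemma~\ref{lem:basic}, it therefore multiplies the variance by at most $1-\frac1{8K}$. The variance stays between a constant times $\rho v$ and $Kv$, so there are only $O(\log(1/\eta))$ consecutive major steps. Thus every node of $\mathcal N_u$ has at least half the mass of the first one. For $u=0$ the first one is $T_0$.

Assume the first bound for some $u<t$. Let $B$ be the last node of $\mathcal N_u$ and let $B'=B\cap H_{u+1}$. Since $\rho^u\ge\eta^{1/4}$, we have $\ell(B)=\ell(T_u)$. So (ii) gives
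\[
I(B'\mid T_u)=\P(B\mid T_u)\,I(B'\mid B)\gtrsim\rho^{u+1}v .
\]
The split coordinate of $B$ flips $T_u$, and $\P(H_{u+1}^c\mid T_u)\gtrsim\rho^u$. Hence its rare half is $T_{u+1}$, which is the second bound. Lemma~\ref{lem:labels}(d) in $T_u$, with $U=T_{u+1}$ and $U'=B'$, gives $\P(B'\mid T_{u+1})\gtrsim\rho^{u+1}$. This completes the induction.

\medskip\noindent\emph{Step 2: $\P(X^c\mid T_u)\lesssim\eta$ for all $u$.}

We prove this together with the invariant
\begin{equation}\label{eq:inv}
\P(E\mid S_u)\le\sqrt\eta,\qquad\P(X\mid S_u)\le1/2 .
\end{equation}
The invariant holds for $u=0$, because $A\cap E$ and $A\cap X$ are rare halves of $A$. Assume it for $u$, and let $F=S_u\cap X$. By (i), $F$ is the rare half of $j$ in $S_u$ and $I(F\mid S_u)\gtrsim\rho v$. We claim that
\begin{equation}\label{eq:tie}
\P(E^c\mid F)\lesssim\sqrt\eta/\rho .
\end{equation}
If $F\setminus E$ has mass zero or a label other than $\ell(F)$, this follows from Lemma~\ref{lem:labels}(a). Otherwise, note that $S'=S_u\setminus E$ is a subcell of $A^+$ with label $\ell(S_u)$. By (iii),
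\[
\P(E^c\mid F)\,I(F\mid S_u)=I(F\setminus E\mid S_u)\le I(F\setminus E\mid S')\le2g(S',j)\lesssim\sqrt\eta\,v,
\]
which proves \eqref{eq:tie}.

In particular $\P(T_u\mid F)\ge1/2$. Lemma~\ref{lem:labels}(d) in $S_u$, with $U=T_u$ and $U'=F$, gives $\rho\lesssim\P(X\mid T_u)+\sqrt\eta$. So $\P(X\mid T_u)\gtrsim\rho$. Since $j$ flips $T_u$, it follows that $\P(X^c\mid T_u)\lesssim\eta$. Consequently $p(T_u)\le2p(F)$, and both $T_u$ and $F$ have probability $O(\eta)$ given $S_u$.

It remains to prove \eqref{eq:inv} for $u+1$ when $u<t$. By (ii), the coordinate fixed by $H_{u+1}$ flips $S_u$. If $S_{u+1}$ is not its rare half, then $E$ and $X$ still have probability $O(\eta)$ given $S_{u+1}$, and we are done. Otherwise $I(S_{u+1}\mid S_u)\gtrsim\rho v$. By Step 1 and \eqref{eq:tie},
\[
\P(H_{u+1}\mid T_u)\lesssim\eta,\qquad\P(H_{u+1}\mid F)\lesssim\sqrt\eta/\rho .
\]
Apply Lemma~\ref{lem:labels}(d) in $S_u$ with $U'=S_{u+1}$, first for $U=T_u$ and then for $U=F$. We get
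\[
\P(E\mid S_{u+1})\lesssim\eta/\rho\le\eta^{7/8},\qquad\P(X\mid S_{u+1})\lesssim\sqrt\eta/\rho^2\le\eta^{1/4}.
\]
This proves \eqref{eq:inv} for $u+1$.

\medskip
By the two steps, every $B\in\mathcal N_u$ has $\P(X^c\mid B)\lesssim\eta/\rho^r\le\eta^{3/4}$. So $\P(X^c\mid B)<1/2$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:size}}

Say that a regular node has \emph{type I} if its major child settles it, and \emph{type II} otherwise. Fix a path. We show that it can be described with few bits.

\medskip\noindent\emph{Critical nodes.} A critical node has either $W(A)<\tau/\eta_0$, or $v(A)$ within a factor $1/\eta_0$ of some $\gamma\in\Gamma$. By Lemmas~\ref{lem:basic} and~\ref{lem:linger}, the path has $O(1)$ critical nodes.

\medskip\noindent\emph{Settled segments.} A \emph{settled segment} is a part of the path that runs from a regular node $B$ to a node that settles $B$. We claim that any family of edge-disjoint settled segments has at most
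\[
N_0=r\,(4^r+1)\,(1+8/\alpha)\,\big(1+\log_2\log(1/\tau)\big)
\]
members. Group the segments by three things: a coordinate $j$ that witnesses the settling, a term that attains the maximum in \eqref{eq:eta} at $B$, and the integer $k\ge0$ with $2^k\le\log(1/\eta(B))<2^{k+1}$.

Let $B$ and $B'$ start two segments of one group, with $B'$ later. The coordinate $j$ is active at $B'$, and $B'$ is contained in the last node of the earlier segment. Hence
\[
c_0v(B')\le g(B',j)\le C\eta(B)^\alpha v(B).
\]
So $v(B')\le\eta(B)^{\alpha/2}v(B)$, and both $\log v$ and $\log W$ drop by at least $\alpha2^{k-1}$ from $B$ to $B'$. Within the group, one of these two quantities stays in a fixed interval of length $2^{k+2}$. The group therefore has at most $1+8/\alpha$ members, which proves the claim.

\medskip\noindent\emph{Minor steps.} Divide the minor steps of the path into consecutive runs of $r+1$, with one incomplete run left over. Only $O(1)$ runs have a step at a critical node. Consider any other complete run. Let its steps be taken at $B_0,\dots,B_r$, and let $A^*$ be the minor child of $B_r$. We claim that $A^*$ settles some $B_s$.

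Suppose not, and pick $j_s\in D(B_s)$ for each $s$, using Lemma~\ref{lem:split}(a). By Lemma~\ref{lem:noreturn}, the majority value of $x_{j_s}$ changes at the step from $B_s$, and then stays the same down to $A^*$. So $j_0,\dots,j_r$ are distinct elements of $R$, which is impossible.

Each such run thus spans a settled segment, and these segments are edge-disjoint. So the path has at most $(r+1)N_0+O(1)$ minor steps.

\medskip\noindent\emph{Type I nodes.} A major step at a type I node is itself a settled segment, so there are at most $N_0$ such steps. Altogether, the path has at most $N=(r+2)N_0+O(1)$ nodes that are critical or of type I.

\medskip\noindent\emph{Type II nodes.} To each minor step at a type II node $A$, attach the pair $(Q,\omega(A))$ from Lemma~\ref{lem:split}(c). There are at most $M=3^r(4^r+1)$ possible pairs. We claim that no pair $(Q,\omega)$ occurs twice. After its first occurrence, \eqref{eq:var} gives $v(B\cap Q)\lesssim\omega^2$ for every later node $B$. A second occurrence at $B$ would require $v(B\cap Q)\ge c_1v(B)/2$. This lower bound is positive and at least $c_1\omega^2/(2\eta_0)$, a contradiction. So the path takes at most $M$ minor steps at type II nodes.

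\medskip\noindent\emph{Counting.} The type of a node does not depend on the path. So a path is determined by the depths of its minor steps at type II nodes, together with one bit for each of its other internal nodes that is critical or of type I. By the depth bound of Lemma~\ref{lem:basic}, the number of leaves is at most
\[
2^N\big(1+4K\log(1/\tau)\big)^M\lesssim\big(\log(1/\tau)\big)^{b'},\qquad b'=M+r(r+2)(4^r+1)(1+8/\alpha).\qquad\qed
\]

\section{Necessity of the Logarithmic Factors and of the Stopping Rule}

We now show that Theorem~\ref{thm:main} fails if we drop the power of $\log n$, and also if we keep the stopping rule of \cite{SZ}. Below, $c_r>0$ denotes constants that depend only on $r$.

\begin{theorem}\label{thm:lower}
Fix $r$. For each of the following statements and all large $n$, there is an $r$-sparse instance with $d=O_r(\log n)$ that satisfies Assumption~\ref{as:dr} with $C=22$, and on which the statement holds with probability $1-o(1)$.
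\begin{enumerate}
\item For $r\ge2$: every tree obtained from Breiman's splits by any stopping or pruning rule has $\mse\ge c_r(\log n)^{\lfloor r/2\rfloor}/n$.
\item For $r\ge4$: the breadth-first tree has $\mse\ge c_rn^{-3/r}$ for every budget of nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The instances.} Take integers $k\ge1$, $s\ge2$, $L\ge1$ and $L'\ge0$, and put $\lambda=3/(2s)$. There are $k$ independent blocks. Block $\beta$ has a hidden variable $T_\beta\in\{0,\dots,L\}$. Its distribution is proportional to the weight $3k$ at $0$ and the weight $\lambda(1-\lambda)^{t-1}$ at $t\ge1$.

The block has $L$ \emph{proxy} features $1\{T_\beta=t\}$, for $t=1,\dots,L$, and $s$ relevant features. The relevant features are all zero if $T_\beta=0$. Otherwise exactly one of them, chosen uniformly, equals one. We also include $L'$ independent fair bits. Put $f_\beta=1\{T_\beta\ne0\}$ and $m=\frac12(-1)^{f_1+\dots+f_k}$. This function is $ks$-sparse. The noise is uniform on $[-1/2,1/2]$.

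\medskip\noindent\emph{Diminishing returns.} Given any cell $B$, the blocks remain independent. Call a block \emph{open} if $B$ fixes none of its features to one. The fair bits have zero gain. So do the features of a block that is not open, since $f_\beta=1$ there.

Write $\pi_\beta=\P(f_\beta=1\mid B)$. For an open block, $\pi_\beta\le1/(3k+1)$. For a feature $i$ of an open block $\beta$, let $a=\P(x_i=1\mid B)$. Then
\begin{equation}\label{eq:gain}
g(B,i)=\frac{a}{1-a}\,(1-\pi_\beta)^2\prod_{\beta'\ne\beta}(1-2\pi_{\beta'})^2 .
\end{equation}
The product lies in $[1/9,1]$, and $(1-\pi_\beta)^2/(1-a)$ lies in $[9/16,1]$. Let $\nu_i(B)$ be the total weight of the outcomes of the block that have $x_i=1$ and are consistent with $B$. Then $a/(\nu_i(B)/3k)$ lies in $[3/4,1]$ whenever $\nu_i(B)>0$. Hence
\[
\frac3{64}\cdot\frac{\nu_i(B)}{3k}\le g(B,i)\le\frac{\nu_i(B)}{3k}.
\]
The weight $\nu_i$ can only decrease when $B$ shrinks, and a block that is not open stays so. Assumption~\ref{as:dr} follows with $C=22$.

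\medskip\noindent\emph{The greedy splits.} In both parts we will have $d=O_r(\log n)$ and $(1-\lambda)^{kL}\ge c_rn^{-3/4}$. Apply Lemma~\ref{lem:dev} with a union bound over all $3^d$ cells. With probability $1-1/n$, all the differences $|\hat G^{1/2}-G^{1/2}|$ and $|\hat p^{1/2}-p^{1/2}|$ are at most $\xi$, where $\xi^2=O_r(\log n/n)$. We work on this event.

Let $B$ be a cell that fixes only proxies and on which $m$ is not almost surely constant. Every value of $(T_1,\dots,T_k)$ has mass at least $c_r(1-\lambda)^{kL}$, so
\begin{equation}\label{eq:impure}
W(B)\ge c_r(1-\lambda)^{kL}.
\end{equation}
By \eqref{eq:var}, $\max_iG(B,i)/\xi^2\to\infty$.

Within an open block, the first unfixed proxy has $a\ge\lambda\pi_\beta$, while each relevant feature has $a=\frac23\lambda\pi_\beta$. Each later proxy has at most $1-\lambda$ times the probability of the first. By \eqref{eq:gain}, the first unfixed proxy beats every other feature of its block by a factor of at least $\min\{3/2,1/(1-\lambda)\}$. So for large $n$, Breiman's rule splits $B$ on the first unfixed proxy of an open block. It continues in this way until it reaches the $(L+1)^k$ cells that determine $(T_1,\dots,T_k)$.

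\medskip\noindent\emph{The variance.} Let $\mathcal A$ be a fixed family of disjoint cells on which $m$ is constant. Suppose that each support point in these cells has mass at least $10\xi^2$. Then each subcell $B$ of positive mass satisfies $0<\hat p(B)\le2p(B)$. Write $\bar\varepsilon_B$ for the mean noise in $B$. Any tree whose leaves refine $\mathcal A$ has
\[
\mse\ge\frac12\sum_{\text{leaves }B\subseteq\bigcup\mathcal A}\hat p(B)\,\bar\varepsilon_B^{\,2}\ge\frac1{2n}\sum_{A\in\mathcal A}n\hat p(A)\,\bar\varepsilon_A^{\,2},
\]
where the second step is Jensen's inequality. Given the features, the terms of the last sum are independent, with mean $1/12$ and bounded variance. By Chebyshev's inequality, with probability $1-O(1/|\mathcal A|)$ all such trees have $\mse\ge|\mathcal A|/(48n)$.

\medskip\noindent\emph{Part 1.} Take $s=2$, $k=\lfloor r/2\rfloor$, $L=\lfloor\log_4(n)/(2k)\rfloor$ and $L'=0$. Every support point has mass at least $c_rn^{-1/2}$. If the tree stops before it reaches all $(L+1)^k$ cells above, then \eqref{eq:impure} gives $\mse\ge c_rn^{-1/2}$. Otherwise it refines these cells, and $\mse\ge(L+1)^k/(48n)$.

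\medskip\noindent\emph{Part 2.} Take $k=1$, $s=r$, $L'=\lfloor(1-1/r)\log_2n\rfloor$ and $L=L'+r+2$. Since $1-\lambda\ge2^{-3/r}$, we have $(1-\lambda)^L\ge c_rn^{-3/r}$. If one of the nodes $\{T_1\notin\{1,\dots,t\}\}$ with $0\le t<L$ is a leaf, then \eqref{eq:impure} gives the claim.

Otherwise a node at depth $L-1$ has been split, so all nodes at depth at most $L'+r$ have been processed. Consider the node $\{T_1=1\}$, which has depth one. Only $L'+r$ features vary on it. It contains $r2^{L'}$ support points, each of mass at least $c_rn^{-1+1/r}$, so each of them occurs in the sample. Almost surely, any feature that varies on the samples of a node has positive impurity decrease. Hence the tree separates all these support points. Taking them as $\mathcal A$ gives $\mse\ge r2^{L'}/(48n)\ge c_rn^{-1/r}$.
\end{proof}

\appendix

\section{Concentration of Gains and Leaf Estimates}

For a set $A\subseteq\{0,1\}^d$, define
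\[
\dev(A)=\Big(\sqrt{\hat p(A)}-\sqrt{p(A)}\Big)^2+\hat p(A)\big(\hat\mu(A)-\mu(A)\big)^2,
\]
with the convention $\hat\mu(A)=\mu(A)$ if $A$ contains no sample. We use the following theorem of Agrawal \cite[Theorem 1.3]{Agr}. If $\hat p$ is the empirical distribution of $n$ independent samples from a distribution $p$ on $M$ points, then $\E\exp(t\,\mathrm{KL}(\hat p\,\|\,p))\le(1-t/n)^{-(M-1)}$ for $0\le t<n$.

\begin{lemma}\label{lem:dev}
The following statements hold.
\begin{enumerate}
\item[(a)] For a fixed partition $\calP$ into $M$ sets, with probability at least $1-\delta$,
\[
\sum_{A\in\calP}\dev(A)\le4\,\frac{M+\log(1/\delta)}{n}.
\]
\item[(b)] For every cell $A$ and coordinate $i$, $\big(\hat G(A,i)^{1/2}-G(A,i)^{1/2}\big)^2\le2\dev(A^i_0)+2\dev(A^i_1)$.
\item[(c)] For every leaf $A$, $p(A)(m_n(A)-\mu(A))^2\le5\dev(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first terms of $\dev$ sum to at most $\mathrm{KL}(\hat p\,\|\,p)$. Condition on which set of $\calP$ contains each sample. The variables $Y_A=\sqrt{n\hat p(A)}\,(\hat\mu(A)-\mu(A))$ are then independent. By Hoeffding's lemma they are sub-Gaussian with variance proxy $1$, so $\E e^{Y_A^2/4}\le\sqrt2$. Agrawal's theorem with $t=n/4$ gives
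\[
\E\exp\Big(\frac n4\sum_A\dev(A)\Big)\le\Big(\frac{4\sqrt2}{3}\Big)^M\le e^M .
\]
Markov's inequality finishes the proof.

(b) Use subscripts $0,1$ for the two halves, and let $\psi(a,a')=aa'/\sqrt{a^2+a'^2}$ with $\psi(0,0)=0$. This function is $1$-Lipschitz, and $G^{1/2}=\psi(\sqrt{p_0},\sqrt{p_1})\,|\mu_1-\mu_0|$. Put $e_t=\hat\mu_t-\mu_t$. Since $|\mu_1-\mu_0|\le1$,
\[
|\hat G^{1/2}-G^{1/2}|\le\psi(\sqrt{\hat p_0},\sqrt{\hat p_1})\,|e_1-e_0|+\Big(\sum_t(\sqrt{\hat p_t}-\sqrt{p_t})^2\Big)^{1/2}.
\]
The square of the first term is at most $\hat p_0e_0^2+\hat p_1e_1^2$, which gives (b).

(c) Use $p\le2\hat p+2(\sqrt p-\sqrt{\hat p})^2$ and $|m_n(A)-\mu(A)|\le3/2$.
\end{proof}

\section{Proofs for the Level-Splits Algorithm}\label{app:level}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
\emph{Bias.} Apply Lemma~\ref{lem:dev}(a) to the partitions $\calP_{S\cup\{i\}}$ for all $S\subseteq R$ and $i\in[d]$. By part (b) and the triangle inequality in $\ell_2$, with probability $1-\delta/2$ all these pairs satisfy
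\[
\big|\hat\Delta(S,i)^{1/2}-\Delta(S,i)^{1/2}\big|\le\xi_{|S|},\qquad\xi_k^2=8\,\frac{2^{k+1}+\log(2^{r+1}d/\delta)}{n}.
\]
If the algorithm selects all of $R$, the bias is zero. Otherwise, let $S\subset R$ be its current set the first time that it selects a coordinate outside $R\setminus S$, and let $k=|S|$. By independence, the selected coordinate has $\Delta=0$. Hence $\Delta(S,i)\le4\xi_k^2$ for all $i$.

Add the coordinates of $R\setminus S$ one at a time and use Assumption~\ref{as:sub}. This bounds the bias of $\calP_S$, and hence of the final tree, by $4C(r-k)\xi_k^2$. Since $(r-k)2^k\le2^r$ and $r^2\le2^{r+1}$, this is $O(C(2^r+r\log(2d/\delta))/n)$.

\emph{Variance.} There are at most $d^r$ possible final partitions, each with at most $2^r$ cells. By Lemma~\ref{lem:dev}(a) and (c), with probability $1-\delta/2$ the second sum in \eqref{eq:bv} is at most $20(2^r+\log(2d^r/\delta))/n$.
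\end{proof}

\section{Proofs for Breiman's Algorithm}\label{app:breiman}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K=Cr$ and $h=\lceil4K\log n\rceil+1$. At most $(3d)^h$ cells fix $h$ or fewer coordinates. Apply Lemma~\ref{lem:dev}(a) to $\{A,A^c\}$ for each of them. With probability $1-\delta$, they all satisfy
\[
\dev(A)\le\xi^2/4,\qquad\text{where }\xi^2=16\,\frac{2+h\log(3d)+\log(1/\delta)}{n}.
\]
By part (b), $|\hat G(A,i)^{1/2}-G(A,i)^{1/2}|\le\xi$ for every $i$ and every node $A$ of depth less than $h$.

We may assume that $n$ is large in terms of $C$ and $r$, because the tree always has at most $n$ leaves and $\mse\le9/4$. Then $\theta\ge9\xi^2$. Put $\tau=4\theta/9$, so that $\tau\ge1/n$. If a node $A$ of depth less than $h$ is split on $z$, then
\[
\sqrt{G(A,z)}\ge\sqrt\theta-\xi\ge\sqrt\tau,\qquad\sqrt{G(A,z)}\ge\max_i\sqrt{G(A,i)}-2\xi\ge\max_i\sqrt{G(A,i)}-\sqrt\tau .
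\]
If $\tau>1/4$, no such split is possible and the tree is a single leaf. Otherwise the first $h$ levels of splits form a $\tau$-greedy tree. By Lemma~\ref{lem:basic} this tree has depth at most $4K\log n<h$, so it is the whole tree. By Theorem~\ref{thm:size}, it has at most $\kappa'(\log n)^{b'}$ leaves.

At a leaf $A$ we have $\max_iG(A,i)\le(\sqrt\theta+\xi)^2\le2\theta$, so $W(A)\le2K\theta$ by \eqref{eq:var}. By Lemma~\ref{lem:dev}(c), the leaf contributes at most $5\xi^2/4\le\theta$ to the second sum in \eqref{eq:bv}. Therefore
\[
\mse(m_n)\le(2K+1)\,\theta\,\kappa'(\log n)^{b'},
\]
which proves the theorem with $b=b'+2$.\qed

\subsection{Proof of Theorem~\ref{thm:indep}}

\emph{Bias.} There are $3^r$ cells that fix only relevant coordinates. Apply Lemma~\ref{lem:dev}(a) and (b) to their halves. With probability $1-\delta/2$, every such cell $A$ and every $i$ satisfy
\[
|\hat G(A,i)^{1/2}-G(A,i)^{1/2}|\le\xi,\qquad\xi^2=16\,\frac{2+\log(4\cdot3^rd/\delta)}{n}.
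\]
Cut every path at its first node that is not split on a new relevant coordinate. These nodes form a partition that the leaves refine.

Let $A$ be one of them, at depth $k$. If $k=r$, then $W(A)=0$. If $k<r$, then either $A$ holds at most one sample, or it is split on a coordinate with $G=0$; here we use independence. In both cases $\max_i\hat G(A,i)\le\xi^2$, so $G(A,i)\le4\xi^2$ for all $i$. Only $r-k$ relevant coordinates are free in $A$, so \eqref{eq:var} gives
\[
W(A)\le4C(r-k)\,\xi^2\le4C\,2^{r-k}\xi^2 .
\]
The numbers $2^{-k}$ sum to at most one over these nodes. Hence the bias is at most $4C2^r\xi^2$.

\emph{Variance.} There are at most $(d+1)^{2^r}$ trees of depth at most $r$, each with at most $2^r$ leaves. By Lemma~\ref{lem:dev}(a) and (c), with probability $1-\delta/2$ the second sum in \eqref{eq:bv} is at most $20(2^r+2^r\log(d+1)+\log(2/\delta))/n$. Adding the two bounds proves the theorem.\qed

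\end{document}
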